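\documentclass[prb,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Se}{S_{\rm ent}}

\begin{document}

\title{Absence of thermalization in the interacting flat-band Creutz ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that interacting fermions on the clean flat-band Creutz ladder fail to thermalize far outside the dilute regime in which they are caged. Earlier numerical work found non-thermal dynamics at filling $1/6$ and an extended state at filling $1/4$. We first solve the $1/6$-filled quench exactly and show that its entanglement entropy never exceeds $\ln4$. At higher fillings this solution is destroyed by mobile pairs. The model nevertheless conserves an element of a non-Abelian group, from which we construct infinitely many extensive charges. As a result, no periodic Fock state with filling $\nu\neq0,1/2,1$ thermalizes, whatever the interaction strength. A local bulk observable stays at a finite distance from its thermal value at all times, and the half-chain entanglement entropy stays extensively below the thermal entropy. The $1/4$-filled state is included, and for weak repulsion six rungs suffice to detect its memory.
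\end{abstract}

\maketitle

\textit{Introduction.---}
Many-body localization (MBL) is the best known way for an isolated interacting system to avoid thermal equilibrium \cite{NH,Abanin}. It is explained by local integrals of motion (LIOMs), which are produced by disorder. Lattices in which all bands are flat supply LIOMs without disorder, at least for free particles. Whether such lattices remain non-thermal in the presence of ordinary interactions is a much harder question.

Kuno, Orito and Ichinose proposed flat-band MBL in the Creutz ladder \cite{Creutz,KOI}. They later simulated two density-wave quenches with repulsion on the rungs and legs \cite{OKI}. At filling $1/6$, on 24 rungs, the entanglement entropy saturated at a small value and the initial state was remembered. At filling $1/4$, on 16 rungs, it reached the value of a dispersive ladder. They concluded that non-thermal dynamics requires a suitable filling. Exact results for related flat-band models rely on interactions tuned to preserve LIOMs \cite{DAF}, on local parity symmetries \cite{Tovmasyan,Nicolau}, or on special scar states \cite{KMH}; see Ref.~\cite{DF} for a recent review. The model of Ref.~\cite{OKI} has no strictly local integral of motion, as we show below.

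Another route to non-ergodicity is Hilbert-space fragmentation \cite{Sala,Khemani}, where sectors are often labeled by an irreducible string \cite{BD} or by a group element \cite{Glassy}. Such a label is nonlocal, and its effect on bulk observables is not automatic. In the $t$-$J_z$ and pair-flip chains it gives memory at the edges, while the bulk Mazur bounds vanish as $L^{-1/2}$ \cite{SLIOM,Hart}. Non-thermal quenches have been analyzed for the $t$-$J_z$ chain and for hard-rod models \cite{Buca,Borsi}. In the ladder, the main obstacle is that distant parts of the string can cancel each other. We control these cancellations with Brooks' counting quasimorphisms \cite{Brooks}, a tool of geometric group theory.

In this Letter, we first classify the two-particle dynamics and use it to solve the $1/6$-filled quench. We then turn to general fillings and state our main result, Theorem 2, which excludes thermalization of every density wave away from half filling. All statements hold for arbitrarily long times. Complete proofs are given in the Supplemental Material.

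\textit{Model.---}
We consider $L$ rungs with open boundaries and the Hamiltonian $H=H_{\rm flat}+H_{\rm I}$ of Ref.~\cite{OKI},
\begin{align}
H_{\rm flat}&=-\tau\sum_j\big[i(a^\dagger_{j+1}a_j-b^\dagger_{j+1}b_j)\nonumber\\
&\qquad\qquad+a^\dagger_{j+1}b_j+b^\dagger_{j+1}a_j+{\rm h.c.}\big],\\
H_{\rm I}&=V\sum_j\big(n^a_jn^b_j+n^a_jn^a_{j+1}+n^b_jn^b_{j+1}\big).
\end{align}
Here $\tau>0$, and $V$ is any real number. The filling of $N$ fermions is $\nu=N/2L$. Following Ref.~\cite{KOI}, we use the modes $A_j=(a_j+ib_j)/\sqrt2$ and $B_j=(a_j-ib_j)/\sqrt2$. With $N_j=n^a_j+n^b_j$ and $X_j=n^a_j-n^b_j=A^\dagger_jB_j+{\rm h.c.}$, one finds
\begin{align}
H_{\rm flat}&=-2\tau\sum_j\big(iA^\dagger_{j+1}B_j+{\rm h.c.}\big),\\
H_{\rm I}&=V\sum_j\Big[n^A_jn^B_j+\tfrac12\big(N_jN_{j+1}+X_jX_{j+1}\big)\Big].
\end{align}
The modes $B_j$ and $A_{j+1}$ form plaquette $j$. The term $X_jX_{j+1}$ transfers particles between plaquettes and destroys the free LIOMs.

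Each rung is empty ($E$), holds one fermion ($A$ or $B$), or is full ($F$). A word in these four letters is called a configuration. The off-diagonal terms of $H$ act on adjacent rungs as
\begin{equation}
\begin{gathered}
BE\leftrightarrow EA,\quad FE\leftrightarrow AA,\quad BB\leftrightarrow EF,\\
FB\leftrightarrow AF,\quad AA\leftrightarrow BB,\quad AB\leftrightarrow BA .
\end{gathered}
\label{moves}
\end{equation}
Now introduce the group
\begin{equation}
G=\langle u,x,y\,|\,x^2=y^2=1,\ xy=yx,\ yu=ux\rangle
\end{equation}
and substitute $E\to u$, $F\to u^{-1}$, $A\to x$, $B\to y$. Each of the six moves becomes an identity in $G$. Therefore the ordered product $g\in G$ of all letters is conserved, and $H$ is a group model in the sense of Ref.~\cite{Glassy}.

To read off information from $g$, multiply adjacent factors $x,y$ and cancel as far as possible with
\begin{equation}
uu^{-1}=u^{-1}u=1,\quad uxu^{-1}=y,\quad u^{-1}yu=x .
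\label{cancel}
\end{equation}
The exponents of the remaining $u$'s form a string $S(g)$ of signs, which depends only on $g$. For example, $EAF$ gives the empty string and $EBF$ gives ${+}{-}$. The signs add up to $L-N$, so the length $r$ of the string obeys
\begin{equation}
r\ge|1-2\nu|\,L .
\label{length}
\end{equation}

\textit{Two-particle system.---}
Let $V\neq0$. The dynamics of two fermions depends on the distance between their plaquettes. At distance three or more, they never interact.

At distance two, the fermions on plaquettes $j\pm1$ can both enter plaquette $j$ and return. This gives a closed cage of five states. The state $B^\dagger_{j-1}A^\dagger_{j+2}|0\rangle$ explores four of them, on which $H$ is, up to phases,
\begin{equation}
J=\begin{pmatrix}
0&2\sqrt2\tau&0&0\\
2\sqrt2\tau&0&2\sqrt2\tau&0\\
0&2\sqrt2\tau&V/2&V/2\\
0&0&V/2&V/2
\end{pmatrix}.
\label{cage}
\end{equation}

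At distance one, the fermions form a mobile pair, as in other interacting Aharonov-Bohm cages \cite{Vidal}. Its $4\times4$ Bloch Hamiltonian obeys ${\rm Tr}\,H(q)^3={\rm const}-24V\tau^2\cos q$, so at least one band disperses. Moreover, at any filling, the only fermion-even operators of finite support that commute with $H$ on the infinite ladder are constants (Sec.~A).

\textit{Finite-density states.---}
The two quenches of Ref.~\cite{OKI} start from $|I_{1/6}\rangle$ and $|I_{1/4}\rangle$, which have an $a$ fermion on rungs $1,4,7,\dots$ and $1,3,5,\dots$, respectively. In $|I_{1/6}\rangle$ there are no mobile pairs, and different cages never touch. This leads to an exact solution (Sec.~B).

\textit{Theorem 1.} Start from $a$ fermions that are at least three rungs apart. For all $V$, $L$ and $t$, the entanglement entropy across any cut between rungs obeys $\Se(t)\le\ln4$. If the cut borders an initially occupied rung, then $\Se(t)\le\ln3$.

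The half-chain cut of Ref.~\cite{OKI} is of the second type, and $\ln3\simeq1.10$ is consistent with the saturation reported there. The return amplitude of $|I_{1/6}\rangle$ with $N$ fermions satisfies
\begin{equation}
{\cal A}_N=c\,{\cal A}_{N-1}+\tfrac14(\zeta-c^2)\,{\cal A}_{N-2},
\label{return}
\end{equation}
where $c=\cos2\tau t$, $\zeta=(e^{-iJt})_{11}$, ${\cal A}_0=1$ and ${\cal A}_1=(1+c)/2$. Except at isolated times, it decays exponentially with $N$. The lasting memory is local, since each fermion stays within one rung of its starting point.

In $|I_{1/4}\rangle$, two neighboring fermions occupy adjacent plaquettes with probability $1/4$, and the cage picture fails. We therefore turn to the string $S(g)$. For a function $f$ of $k$ signs with $|f|\le1$, define the conserved operator
\begin{equation}
Q_f=\sum_{i=1}^{r-k+1}f(s_i,\dots,s_{i+k-1}),\qquad S(g)=s_1\cdots s_r .
\end{equation}
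The same construction can be applied to a block of $n\ge k$ rungs taken by itself. We write $O_f=Q_f^{\rm block}/n$ for the resulting local observable, and $\bar O_f=L^{-1}\sum_{\rm blocks}O_f$ for its average over all $L-n+1$ positions. Call $f$ odd if it changes sign when its arguments are reversed in order and flipped in sign. In Sec.~C we prove the operator inequalities
\begin{align}
|\bar O_f-Q_f/L|&\le3k/n+5n/L &&(f\ {\rm odd}),\label{odd}\\
Q_f/L-\bar O_f&\le3k/n+5n/L &&(f\ge0).\label{pos}
\end{align}
Every odd $f$ thus defines a charge whose density can be measured locally to any accuracy. Infinitely many of these charges are independent.

We call a state $R$-regular if none of its configurations has a string containing both $R$ consecutive plus signs and $R$ consecutive minus signs. Every Fock state of $a$ and $b$ fermions with period $p$ is $p$-regular. Every state without full rungs is $1$-regular, even if it is random or entangled.

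\textit{Theorem 2.} Let $\omega$ be the infinite-volume Gibbs state of any translation-invariant, finite-range Hamiltonian at nonzero temperature, for instance of $H-\mu N$. For every $R\ge1$ and $\epsilon>0$, there is an observable $0\le O\le1$ on a fixed number $n$ of adjacent rungs such that $\omega(O)\le\epsilon$, while
\begin{equation}
\langle\bar O\rangle_t\ \ge\ \frac{\langle r\rangle_0}{L}-\epsilon-\frac{6n}{L}\ \ge\ |1-2\nu|-\epsilon-\frac{6n}{L}
\label{main}
\end{equation}
for all $V$, all $L\ge n$, all times $t$, and all $R$-regular initial states of filling $\nu$.

The observable counts long windows of the string that lack one of the two runs. In a regular state every window is of this kind, forever. In a Gibbs state both runs survive all cancellations at a positive density, so almost no long window is (Sec.~D).

Hence no density wave with $\nu\neq0,1/2,1$ thermalizes, in any order of the limits $L,t\to\infty$. Adding finitely many finite-range charges to the ensemble does not help, because $\omega$ is arbitrary. The bound also holds for all energy eigenstates in the regular sectors. At half filling it applies whenever the string is extensive. An example is the product state that repeats $EABFAB$, for which $r=L/3$.

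The same constraint limits the entanglement (Sec.~E).

\textit{Theorem 3.} Take a periodic Fock state with $\nu\neq0,1/2,1$. Let $s_{\rm th}$ be the entropy per rung of the Gibbs state with the same energy and particle densities. There is $\delta>0$ such that the half-chain entropy obeys
\begin{equation}
\Se(t)\le(s_{\rm th}-\delta)\,L/2
\end{equation}
for all $t$ and all sufficiently large $L$.

For $|I_{1/4}\rangle$ and weak repulsion, the memory can be seen on a small block. Read the block from left to right. Give each rung a height $h$, equal to the number of preceding $E$'s minus the number of preceding $F$'s. Imagine a row of lamps labeled by the integers, all initially off. An $A$ at height $h$ toggles lamp $h-1$, and a $B$ toggles lamp $h$. Let $\Lambda_6$ be the number of lamps left on by six rungs. In Sec.~F we show that, for $0<V\le\tau$ and all $t$,
\begin{equation}
\langle\bar\Lambda_6\rangle_t\ge\frac32-\frac{72}{L},\qquad
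\omega(\Lambda_6)\le1.326+1.07\,\frac V\tau ,
\label{six}
\end{equation}
where $\omega$ has the energy density and filling of the quench. For large $L$, these bounds are separated when $V\le0.16\,\tau$. Stronger repulsion is covered by Theorem 2.

The charges also survive weak band bending for a long time. Add $v\sum_jh_j$ to $H$, where $h_j$ is even, acts on two adjacent rungs, and has $\|h_j\|\le1$. For odd $f$, we then have
\begin{equation}
|\langle Q_f\rangle_t-\langle Q_f\rangle_0|/L\le12k|vt| .
\label{robust}
\end{equation}

\textit{Conclusion.---}
We showed that non-thermal dynamics in the flat-band Creutz ladder does not require a low filling. Caging explains the $1/6$-filled quench exactly. Beyond that regime, a conserved string still prevents local equilibration to a Gibbs state for all density waves away from half filling, including $|I_{1/4}\rangle$. The proof of Theorem 2 uses only the moves (\ref{moves}), so it also allows random or time-dependent couplings $\tau_j$ and $V_j$.

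Two questions remain open. Our bounds say nothing about half-filled states whose string is not extensive, such as the state with one full leg. They also do not determine how fast the entanglement of $|I_{1/4}\rangle$ grows, or the state that it approaches.

\clearpage
\section*{Supplemental Material}

We order the modes as $A_1,B_1,A_2,B_2,\dots$. The Jordan-Wigner transformation then turns $H$ into a nearest-neighbor chain of four-level systems. It likewise maps any even finite-range Hamiltonian to a finite-range spin chain.

\subsection*{A. Two-particle system and local integrals of motion}

The hopping conserves all plaquette occupations, and $H_{\rm I}$ acts only on fermions on the same or adjacent rungs. Fermions whose plaquettes are at least three apart are at least two rungs apart, so they do not interact.

For plaquettes $j\pm1$, the only one of the four states that feels $H_{\rm I}$ is $A^\dagger_jB^\dagger_{j+1}|0\rangle$. It has energy $V/2$ and is coupled with amplitude $V/2$ to the full plaquette $B^\dagger_jA^\dagger_{j+1}|0\rangle$. The latter has energy $V/2$ and no other coupling. The hopping connects $B^\dagger_{j-1}A^\dagger_{j+2}|0\rangle$ to $A^\dagger_jB^\dagger_{j+1}|0\rangle$ through one combination of the two remaining states, with amplitude $2\sqrt2\tau$ at each step. This gives Eq.~(\ref{cage}).

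For plaquettes $j$ and $j+1$, label the states $B_jB_{j+1}$, $A_{j+1}A_{j+2}$, $A_{j+1}B_{j+1}$, $B_jA_{j+2}$ by $1,2,3,4$. The hopping gives amplitude $-2i\tau$ to $1\to3$, $1\to4$, $3\to2$ and $4\to2$. The move $AA\leftrightarrow BB$ translates the pair and gives $H_{12}(q)=Ve^{iq}/2$. Only the two triangles $1\to3\to2\to1$ and $1\to4\to2\to1$, and their reverses, make ${\rm Tr}\,H(q)^3$ depend on $q$. They contribute $3\cdot2\cdot(-4\tau^2)\cdot V\cos q$.

Finally, let $V\neq0$, and suppose that an even, nonconstant operator $Z$ of finite support commutes with $H$. Let $j$ be the rightmost rung on which it acts in the spin representation. The coupling of rungs $j$ and $j+1$ is a sum of four products, with left factors $\sigma^+_{B_j},\sigma^-_{B_j},N_j,X_j$. The right factors and the identity are linearly independent. Hence $Z$ commutes with each left factor. These factors generate all operators on rung $j$, so $Z$ acts trivially there, a contradiction.

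\subsection*{B. Analytical solution for dilute states}

Let the fermions start on rungs $j_m$, with $j_{m+1}-j_m\ge3$, and expand $a^\dagger=(A^\dagger+B^\dagger)/\sqrt2$. In each term, fermion $m$ lies on plaquette $j_m-1$ or $j_m$. Consecutive fermions are at plaquette distance at least three, with one exception. The distance is two if $j_{m+1}=j_m+3$, fermion $m$ is a $B$, and fermion $m+1$ is an $A$. No fermion can belong to two such pairs. By Sec.~A, each term is a product of independently evolving single fermions and cages.

Let $\phi_m$ be the freely evolved operator $a^\dagger_{j_m}$. If $j_{m+1}=j_m+3$, let $\Delta_m$ be the two-particle creation operator defined by
\begin{equation}
\Delta_m|0\rangle=\tfrac12\big(e^{-iHt}-e^{-iH_{\rm flat}t}\big)B^\dagger_{j_m}A^\dagger_{j_m+3}|0\rangle .
\end{equation}
Otherwise set $\Delta_m=0$. Write each cage as its free evolution plus the difference, and sum over the labels $A,B$ of the fermions not involved in a difference. The result is $|\Psi(t)\rangle=\Phi_{\le N}|0\rangle$, where
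\begin{equation}
\Phi_{\le m}=\Phi_{\le m-1}\,\phi_m+\Phi_{\le m-2}\,\Delta_{m-1},
\end{equation}
with $\Phi_{\le0}=1$ and $\Delta_0=0$. Define $\Phi_{\ge m}$ in the same way for fermions $m,\dots,N$. The operator $\Phi_{\le m}$ acts on rungs $\le j_m+1$, and $\Phi_{\ge m}$ acts on rungs $\ge j_m-1$.

Consider a cut between fermions $m$ and $m+1$ that borders neither of their rungs. We have
\begin{equation}
\Phi_{\le N}=\Phi_{\le m}\Phi_{\ge m+1}+\Phi_{\le m-1}\Delta_m\Phi_{\ge m+2}.
\end{equation}
The first term is a product across the cut. Each term of $\Delta_m$ creates one fermion on each side, and the left one is in $B_{j_m}$, $A_{j_m+1}$ or $B_{j_m+1}$. The Schmidt rank is therefore at most $1+3=4$. Beyond the first or last fermion, such a cut has rank one.

For the cut between rungs $j_m$ and $j_m+1$, split $\phi_m=\phi^{\rm L}+\phi^{\rm R}$ and $\Delta_m=B^\dagger_{j_m}\chi^{\rm R}+\Delta^{\rm R}$. The superscripts indicate the side on which an operator acts. Then
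\begin{align}
\Phi_{\le N}={}&\big[\Phi_{\le m-2}\Delta_{m-1}+\Phi_{\le m-1}\phi^{\rm L}\big]\,\Phi_{\ge m+1}\nonumber\\
&+\Phi_{\le m-1}\,\big[\phi^{\rm R}\Phi_{\ge m+1}+\Delta^{\rm R}\Phi_{\ge m+2}\big]\nonumber\\
&+\big[\Phi_{\le m-1}B^\dagger_{j_m}\big]\big[\chi^{\rm R}\Phi_{\ge m+2}\big],
\end{align}
which has rank at most three. The cut to the left of $j_m$ is the mirror image. This proves Theorem 1.

Different choices of the labels $A,B$ evolve in orthogonal subspaces. The return amplitude is therefore an average over the labels of a product. Each cage contributes $\zeta$ and each single fermion contributes $c$, except that the uncoupled edge mode $A_1$ contributes $1$. Writing $\zeta=c^2+(\zeta-c^2)$ gives Eq.~(\ref{return}). The same average shows that $|{\cal A}_N|\le\max(|c|,|\zeta|^{1/2})^{N-1}$. The maximum equals one only at isolated times.

\subsection*{C. Irreducible string and extensive charges}

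The group $G$ is the HNN extension of the four-element group $D=\{1,x,y,xy\}$ in which $u$ conjugates $x$ to $y$. We use two standard facts \cite{Serre}. First, the graph $T$ with vertices $gD$ and edges $\{gD,guD\}$ is a tree. Second, for $d\in D$, one has $udu^{-1}\in D$ only for $d\in\{1,x\}$, and $u^{-1}du\in D$ only for $d\in\{1,y\}$.

The height of $gD$ is the total exponent of $u$ in $g$. We label a step by $+$ if it raises the height and by $-$ if it lowers it. A configuration with letters $\gamma_1,\gamma_2,\dots\in G$ defines the walk $v_j=\gamma_1\cdots\gamma_jD$ on $T$. The letters $E$ and $F$ are steps, while $A$ and $B$ leave the vertex fixed. The rules (\ref{cancel}) remove exactly the immediate backtracks. Thus $S(g)$ lists the labels along the unique geodesic from $D$ to $gD$. Note that two steps separated by the letters $AB$ never backtrack.

Let $\bar z$ denote a string $z$ reversed and flipped. The geodesics joining $D$, $gD$ and $gg'D$ form a tripod, so there are strings $w,w',z$ with
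\begin{equation}
S(g)=wz,\qquad S(g')=\bar zw',\qquad S(gg')=ww' .
\end{equation}
At most $k-1$ windows straddle the junction of two strings. For odd $f$, the contributions of $z$ and $\bar z$ cancel, and only three junctions remain. This is Brooks' argument \cite{Brooks}, and it gives
\begin{equation}
|Q_f(gg')-Q_f(g)-Q_f(g')|\le3(k-1).
\label{qm}
\end{equation}
For $f\ge0$, we have instead
\begin{equation}
Q_f(gg')\le Q_f(g)+Q_f(g')+k-1 .
\label{sub}
\end{equation}

Tile the ladder by blocks of $n$ rungs. There are at most two incomplete pieces, each with $|Q_f|\le n$, and at most $L/n+1$ junctions. Repeated use of Eq.~(\ref{qm}) shows that $Q_f$ differs from its sum over the complete blocks by at most
\begin{equation}
2n+3k(L/n+1)\le3kL/n+5n .
\end{equation}
Equation (\ref{sub}) gives the corresponding one-sided bound. Averaging over the $n$ shifts of the tiling turns the sum over complete blocks into $L\bar O_f$. All these operators are diagonal in the configuration basis, so Eqs.~(\ref{odd}) and (\ref{pos}) follow.

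To see that infinitely many charges are independent, let $f_k$ be $+1$ on $k$ plus signs, $-1$ on $k$ minus signs, and zero otherwise, with $k\ge2$. On the configuration that repeats $E^mABFAB$, the charge $Q_{f_k}$ grows by $\max(m-k+1,0)$ per period. For $k,m\ge2$, this matrix is triangular with unit diagonal.

For Eq.~(\ref{robust}), write $g=g_{\rm L}g_{\rm M}g_{\rm R}$, where $g_{\rm M}$ belongs to the two rungs on which $h_j$ acts. By Eq.~(\ref{qm}), $Q_f$ differs from $Q_f(g_{\rm L})+Q_f(g_{\rm R})$ by at most $6k$. The latter sum commutes with $h_j$, so $\|[Q_f,h_j]\|\le12k$. Summing over $j$ and integrating in time gives the bound.

\subsection*{D. Irreducible string in Gibbs states}

Fix $R$. Let $f$ equal zero on words of $k$ signs that contain both $R$ consecutive plus signs and $R$ consecutive minus signs, and let it equal one otherwise.

\textit{Lemma.} For every $\omega$ as in Theorem 2 and every $\epsilon>0$, there is $k$ such that $\omega(O_f)\le\epsilon$ for all sufficiently large $n$.

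We use the following results of Araki on finite-range, translation-invariant chains \cite{Araki,Bluhm}. Absorb the temperature into the Hamiltonian ${\cal H}$ that defines $\omega$. The finite-volume Gibbs states $\rho_X\propto e^{-{\cal H}_X}$ converge to the translation-invariant, clustering state $\omega$. There is also a constant $C$ such that, for all adjacent finite intervals $X$ and $Y$, the operator
\begin{equation}
W=e^{({\cal H}_X+{\cal H}_Y)/2}e^{-{\cal H}_{X\cup Y}/2}
\end{equation}
and its inverse have norm at most $C$.

Since $C^{-2}\le WW^\dagger\le C^2$, one obtains the known factorization property \cite{HMO}
\begin{equation}
C^{-4}\rho_X\otimes\rho_Y\le\rho_{X\cup Y}\le C^4\rho_X\otimes\rho_Y .
\label{factor}
\end{equation}
Let $P$ be the distribution of two-sided infinite configurations in $\omega$. It is stationary, and it is ergodic because $\omega$ clusters. For events $U$ and $U'$ on opposite sides of a cut, Eq.~(\ref{factor}) gives
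\begin{equation}
P(U\cap U')\ge C^{-12}P(U)P(U').
\label{glue}
\end{equation}
This holds first for events on finitely many rungs, and then for their decreasing limits. Two applications of Eq.~(\ref{factor}) show that each letter has positive probability. By Eq.~(\ref{glue}), so does each finite word.

Extend the walk $v_j$ to all integers $j$, and define
\begin{equation}
\begin{aligned}
U^+_j&=\{v_s\neq v_j\ \text{for all}\ s>j\},\\
U^-_j&=\{v_s\neq v_j\ \text{for all}\ s<j\}.
\end{aligned}
\end{equation}
The first event depends only on rungs $>j$, and the second only on rungs $\le j$. Put $\theta_\pm=P(U_0^\pm)$, and let $r_n$ be the distance from $v_0$ to $v_n$. Each vertex of their geodesic other than $v_n$ is visited for a last time before time $n$. Hence the mean of $r_n$ is at most
\begin{equation}
\sum_{m=1}^nP(v_s\neq v_0\ \text{for}\ 1\le s\le m)=n\theta_++o(n).
\end{equation}
First visits give the same bound with $\theta_-$. If $\theta_+\theta_-=0$, the Lemma follows from $O_f\le r_n/n$.

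Suppose that $\theta_\pm>0$. Consider the word $AB\,F^R\,AB\,E^R\,AB$, of length $\ell=2R+6$. Let $M_j$ be the event that this word occupies rungs $j+1,\dots,j+\ell$ and that both $U^-_j$ and $U^+_{j+\ell}$ occur. Two applications of Eq.~(\ref{glue}) give $P(M_j)>0$.

On $M_j$, rungs $j$ and $j+\ell+1$ are steps. The three pairs $AB$ prevent any backtracking between $v_{j-1}$ and $v_{j+\ell+1}$. Before time $j$, the walk stays in the component of $T\setminus\{v_j\}$ that contains $v_{j-1}$. After time $j+\ell$, it stays in the component of $T\setminus\{v_{j+\ell}\}$ that contains $v_{j+\ell+1}$. Each of the $2R$ edges of the word is therefore crossed exactly once. If the word lies within rungs $1,\dots,n$, these edges appear consecutively on the geodesic from $v_0$ to $v_n$.

Assign to each edge of that geodesic the rung at which it is last crossed. These rungs increase strictly along the geodesic. A window of $k$ edges whose first edge is assigned to rung $i$ thus contains all edges assigned to rungs $i,\dots,i+k-1$. If some $M_j$ occurs with its word inside these rungs, then $f$ vanishes on the window. Different windows have different $i$, so stationarity gives
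\begin{equation}
\omega(O_f)\le P(\text{no}\ M_j\ \text{occurs for}\ 0\le j\le k-\ell).
\end{equation}
By ergodicity and $P(M_0)>0$, the right side tends to zero as $k\to\infty$. This proves the Lemma.

\subsection*{E. Proofs of Theorems 2 and 3}

We may assume $\epsilon\le1$. Choose $k$ by the Lemma, take $n\ge3k/\epsilon$ large enough, and set $O=O_f$. In an $R$-regular state, $f=1$ on every window, so $Q_f\ge r-k\ge r-n$. Since $Q_f$ is conserved, Eqs.~(\ref{pos}) and (\ref{length}) give Eq.~(\ref{main}). This proves Theorem 2.

We next check that a Fock state of period $p$ is $p$-regular. The positions of $E$ and $F$ are the same in all its configurations. If $\nu\le1/2$, every interval contains fewer than $p$ more $F$'s than $E$'s. The walk visits the vertices of the geodesic in order, so the string cannot contain $p$ consecutive minus signs. For $\nu\ge1/2$, exchange the roles of $E$ and $F$.

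For Theorem 3, we use the variational principle. The translation-invariant states that minimize the free energy density are the equilibrium states, and for finite-range chains there is exactly one \cite{Araki75,BR}.

A Gibbs state with the required densities exists. Since $0<\nu<1$, some hopping term connects an occupied site to an empty one. A small rotation between these two sites, repeated in well-separated cells, raises or lowers the energy density at first order while keeping the filling. The two densities therefore lie in the interior of the convex set of attainable values. The maximal entropy density is concave on this set, so it has a finite supergradient there. The maximizer is then the Gibbs state $\omega\propto e^{-\beta H+\lambda N}$ for some finite real $\beta$ and $\lambda$.

Let $\bar\rho_m$ be the reduced density matrix of $m$ adjacent rungs at time $t$, averaged over positions, and let $S_{\rm vN}$ denote the von Neumann entropy. The two halves of a pure state have equal entropy. Apply subadditivity to a tiling of each half, average over shifts, and use concavity. This gives
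\begin{equation}
2\Se(t)/L\le S_{\rm vN}(\bar\rho_m)/m+O(m/L).
\end{equation}

Suppose that Theorem 3 fails. Then there are sizes $L_i\to\infty$ and times $t_i$ with $\liminf2\Se(t_i)/L_i\ge s_{\rm th}$. Along a subsequence, all $\bar\rho_m$ converge to the marginals of a translation-invariant state $\bar\omega$. This state has the same energy and particle densities as $\omega$, and its entropy density is at least $s_{\rm th}$. Hence $\bar\omega=\omega$. This contradicts Theorem 2 with $\epsilon<|1-2\nu|/2$.

\subsection*{F. Six-rung observable at filling $1/4$}

Let $\Lambda$ be the number of lit lamps for the whole ladder. None of the moves (\ref{moves}) changes the final lamp pattern, so $\Lambda$ is conserved. A lamp lit by the whole word must be lit by at least one of its pieces, so $\Lambda$ is subadditive.

In $|I_{1/4}\rangle$, the labels $A,B$ are independent and equally likely. Every lamp that some fermion can toggle is then lit with probability $1/2$. The fermions have heights $0,\dots,L/2-1$, so $\langle\Lambda\rangle=L/4+1/2$. The tiling argument of Sec.~C gives $\Lambda\le L\bar\Lambda_6/6+12$, which is the first bound in Eq.~(\ref{six}).

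Now let $\omega_0$ be the infinite-temperature state at $\nu=1/4$. Its rungs are independent. They are empty, singly occupied or full with probabilities $9/16$, $6/16$ and $1/16$. Again each lamp that can be toggled is lit with probability $1/2$. Count each such lamp at the last singly occupied rung that can toggle it. This gives
\begin{equation}
\omega_0(\Lambda_6)=\frac12\cdot\frac6{16}\sum_{m=0}^5\frac{c_m+c'_m}{16^m}.
\end{equation}
Here $c_m$ is the total weight of $m$-step walks on the integers that start at $0$, with weights $9$, $6$ and $1$ for going up, staying and going down, and with staying forbidden at heights $0$ and $1$. For $c'_m$, staying is forbidden at heights $-1$ and $0$. Direct recursion yields
\begin{center}
\begin{tabular}{c|cccccc}
$m$&0&1&2&3&4&5\\\hline
$c_m$&1&10&106&1588&23626&367324\\
$c'_m$&1&10&154&2356&37210&589852
\end{tabular}
\end{center}
so that $\omega_0(\Lambda_6)=1.3255\ldots<1.326$.

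It remains to compare $\omega_0$ with the Gibbs state $\omega$ of the quench, which has energy density zero. Consider the product state over plaquettes in which the levels $\mp2\tau$ are occupied independently with probabilities $1/4\pm\eta$. In this state, $\langle n^A_jn^B_j\rangle=1/16$, $\langle N_jN_{j+1}\rangle=1/4-\eta^2$ and $\langle X_jX_{j+1}\rangle=0$. Its energy per rung is
\begin{equation}
-4\tau\eta+V\big(3/16-\eta^2/2\big),
\end{equation}
which vanishes for some $0<\eta\le3V/(64\tau)$.

The relative entropy of the occupation probability $1/4\pm\eta$ with respect to $1/4$ is at most $16\eta^2/3$. The entropy per rung of the trial state is thus below that of $\omega_0$ by at most
\begin{equation}
\kappa=\frac{32}{3}\eta^2\le\frac{3}{128}\frac{V^2}{\tau^2}.
\end{equation}
The same holds for $\omega$, which maximizes the entropy at these densities. By subadditivity, the six-rung marginal of $\omega$ has relative entropy at most $6\kappa$ with respect to that of $\omega_0$. Pinsker's inequality bounds their trace distance $\frac12\|\cdot\|_1$ by $\sqrt{3\kappa}$.

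Finally, $0\le\Lambda_6\le4$. Indeed, five lit lamps would need five singly occupied rungs, which can have at most two adjacent heights and so reach at most three lamps. Therefore
\begin{equation}
|\omega(\Lambda_6)-\omega_0(\Lambda_6)|\le4\sqrt{3\kappa}\le1.07\,V/\tau ,
\end{equation}
which completes the proof of Eq.~(\ref{six}).

\end{document}
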